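\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Uniqueness of the $\lambda$-torus]{Uniqueness of the compact embedded rotational $\lambda$-torus in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ and every $\lambda>0$, we prove that $\mathbb R^{n+1}$ contains, up to orthogonal transformations, exactly one embedded rotational $\lambda$-hypersurface diffeomorphic to $S^1\times S^{n-1}$. Neither convexity nor reflection symmetry of the profile curve is assumed. This sharpens the existence theorem of Cheng and Wei and confirms a conjecture of Cheng, Lai and Wei.
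\end{abstract}

\maketitle

\section{Introduction}

\noindent
A hypersurface $X:M\to\mathbb R^{n+1}$ with unit normal $N$ and mean curvature $H$ is a \emph{$\lambda$-hypersurface} if
\begin{equation}\label{lam}
\langle X,N\rangle+H=\lambda
\end{equation}
for a constant $\lambda$. This is the equation for critical points of the Gaussian area under a weighted volume constraint \cite{CW1,MR}. When $\lambda=0$ it describes self-shrinkers of the mean curvature flow. For compact embedded hypersurfaces we always take $N$ to point inward, so the sphere of radius $r$ about the origin has $\lambda=\frac nr-r$.

\begin{definition}
A \emph{$\lambda$-torus} is a compact embedded $\lambda$-hypersurface which is diffeomorphic to $S^1\times S^{n-1}$ and invariant under all rotations about some line.
\end{definition}

\noindent
Angenent \cite{A} found a $0$-torus, and Cheng and Wei \cite{CW2} proved that a $\lambda$-torus exists for every $n\ge2$ and $\lambda>0$. Examples with other symmetries are due to Ross \cite{R} and to Lai and Wei \cite{LW}. Cheng, Lai and Wei \cite{CLW} constructed two non-isometric $\lambda$-tori for each small $\lambda<0$. In the introduction of the same paper they conjectured, from numerical evidence, that for $\lambda>0$ there is no $\lambda$-torus besides that of Cheng and Wei.

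The corresponding conjecture of Kleene and M{\o}ller \cite{KM} for $\lambda=0$ was settled very recently, by Duan \cite{D} for $n=2$ and by Perdomo and Wei \cite{PW} for all $n$. Among reflection-symmetric $0$-tori it was also proved by Peng \cite{P2}, who attributes the first proof of that case to Y.~Liu. These results concern self-shrinkers only. We prove the conjecture of Cheng, Lai and Wei.

\begin{theorem}\label{main}
For every $n\ge2$ and every $\lambda>0$ there is exactly one $\lambda$-torus in $\mathbb R^{n+1}$, up to orthogonal transformations. Its axis passes through the origin. If $x$ denotes the coordinate along the axis, then its profile curve is strictly convex, is symmetric under $x\mapsto-x$, lies in the strip
\[
|x|<\frac{\sqrt{\lambda^2+4}-\lambda}{2},
\]
and depends real analytically on $\lambda\in(0,\infty)$.
\end{theorem}

\begin{remark}
With \cite{PW}, uniqueness now holds for all $\lambda\ge0$. By \cite{CLW} it does not extend to any interval $(-\varepsilon,\infty)$.
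\end{remark}

\noindent
Existence is quoted from \cite{CW2}; everything else is proved below. Several ideas come from the work on $\lambda=0$. The symmetry proof in Section 4 adapts an argument of Perdomo and Wei, and the two shooting families of Section 6 are those of Peng \cite{P1}. Smaller debts are indicated where they occur. The main new steps are the proof of convexity in Section 3 and the monotonicity of the product $a(h-\sqrt{n-1})$ along both families, where $(a,h)$ is the point with vertical tangent.

\section{Equations of rotational $\lambda$-hypersurfaces in $\mathbb R^{n+1}$}

\noindent
Throughout, $\lambda>0$ and $m=n-1\ge1$. If an isometry $X\mapsto QX+q$ preserves a compact embedded $\lambda$-hypersurface, then \eqref{lam} gives $\langle q,QN\rangle\equiv0$, so $q=0$. The axis of a $\lambda$-torus therefore contains the origin, and we take it to be the $x$-axis. The torus is then
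\[
X(t,e)=(x(t),r(t)e),\qquad e\in S^{n-1},
\]
where the profile curve $\gamma=(x,r)$ is a simple closed curve in $\{r>0\}$. We parametrize $\gamma$ counterclockwise by arc length $t$, write a dot for $d/dt$, and denote its outer unit normal by $(c,s)=(\cos\theta,\sin\theta)$. Put
\[
\beta(r)=r-\frac mr,\qquad b(r)=\beta'(r)=1+\frac m{r^2},\qquad w=r^me^{-(x^2+r^2)/2}.
\]
The function $\beta$ is increasing and strictly concave, and vanishes at $\sqrt m$. The principal curvatures are $\kappa=\dot\theta$ and $\kappa_o=s/r$, the latter with multiplicity $m$. Hence \eqref{lam} becomes
\begin{equation}\label{ode}
\dot x=-s,\qquad \dot r=c,\qquad \dot\theta=\kappa=xc+\beta s+\lambda .
\end{equation}
The reflection $x\mapsto-x$, combined with reversal of $t$, preserves this system. Differentiation gives
\begin{equation}\label{id}
(wc)^{\textstyle\cdot}=-w(\beta+\lambda s),\qquad
(ws)^{\textstyle\cdot}=w(x+\lambda c),\qquad
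(w\kappa)^{\textstyle\cdot}=\frac m{r^2}\,wsc .
\end{equation}
We shall use the Jacobi operator
\[
L\varphi=w^{-1}(w\dot\varphi)^{\textstyle\cdot}+(\kappa^2+c^2+bs^2)\varphi .
\]
From \eqref{id} we obtain $Lc=c$, $Ls=bs$ and then, for any function $Y(r)$,
\begin{equation}\label{L}
\begin{aligned}
L(xc)&=2\kappa s^2-\lambda c^2,\\
L(Ys)&=s\bigl[bY-(\beta+\lambda s)Y'+c^2Y''\bigr]+2\kappa c^2Y'.
\end{aligned}
\end{equation}

If $\kappa=c=0$ or $\kappa=s=0$ at some point, then by uniqueness for \eqref{ode} the solution is a horizontal or a vertical line. So all critical points of $r$ and of $x$ on $\gamma$ are nondegenerate. The critical points of $r$ divide $\gamma$ into finitely many arcs, which we call \emph{monotone arcs}. The next lemma is a form of \cite[Corollaries 3.1 and 3.2]{CLW}.

\begin{lemma}\label{arcs}
On a monotone arc, either $s$ has exactly one zero and $\kappa$ has none, or $\kappa$ has exactly one zero and $s$ has none.
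\end{lemma}

\begin{proof}
By \eqref{id}, $\frac d{dr}(w\kappa s)=w(\kappa^2+ms^2/r^2)>0$. Since $\ddot r=-\kappa s$, the function $w\kappa s$ is negative at the lower end of the arc and positive at the upper end.
\end{proof}

\section{Convexity of the profile curve}

\noindent
Let $\Omega$ be the open region enclosed by $\gamma$. Suppose that $p\in\gamma$ and $q=p-(\ell,0)\in\gamma$ have opposite normals, where $\ell>0$ and $c(p)\ge0$. Then \eqref{ode} gives
\begin{equation}\label{chord}
\kappa(p)+\kappa(q)=\ell\,c(p)+2\lambda>0 .
\end{equation}

\begin{lemma}\label{graphs}
The curve $\gamma$ has exactly two vertical tangents. It consists of an upper graph $r=u(x)$ and a lower graph $r=v(x)$ over an interval $[a_-,a_+]$ with $a_-<0<a_+$. On the two monotone arcs containing the vertical tangents, $\kappa>0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa<0$ on a closed monotone arc $\Gamma$. After a reflection, $c>0$ in its interior. Then $s=1$ at its lower end and $s=-1$ at its upper end. Since $\kappa<0$ at both ends, the translates $\Gamma_\ell=\Gamma-(\ell,0)$ lie in $\Omega$ for small $\ell>0$. Take the first $\ell>0$ for which $\Gamma_\ell$ meets $\gamma$, say at $q=p-(\ell,0)$ with $p\in\Gamma$.

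The normals of $\gamma$ at $p$ and $q$ are opposite. If $p$ is interior to $\Gamma$, this holds because $\Gamma_\ell$ is tangent to $\gamma$ at $q$ and the open segment $qp$ lies in $\Omega$. If $p$ is the lower end, then $\Gamma_\ell$ and this segment leave $q$ horizontally in opposite directions within $\overline\Omega$, and the points just above $q$ lie on earlier translates. So the normal at $q$ is $(0,-1)$. The upper end is treated in the same way. Now $\Gamma_\ell\subset\overline\Omega$ implies $\kappa(q)\le-\kappa(p)$, contrary to \eqref{chord}.

By Lemma \ref{arcs}, each monotone arc therefore either has $\kappa>0$, one vertical tangent and total curvature $\pi$, or has no vertical tangent and total curvature $0$. As $\gamma$ has total curvature $2\pi$, exactly two arcs are of the first kind.

Finally, $W=r^me^{-r^2/2}$ satisfies $(Ws)^{\textstyle\cdot}=Wxc^2+\lambda W\dot r$. Hence $\oint Wxc^2\,dt=0$, and $x$ changes sign.
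\end{proof}

\noindent
The angles $\alpha=\arctan u'$ and $\tilde\alpha=\arctan v'$ satisfy
\begin{equation}\label{graph}
\alpha'=x\tan\alpha-\beta(u)-\lambda\sec\alpha,\qquad
\tilde\alpha'=x\tan\tilde\alpha-\beta(v)+\lambda\sec\tilde\alpha .
\end{equation}

\begin{lemma}\label{upper}
We have $\kappa>0$ on the upper graph.
\end{lemma}

\begin{proof}
By Lemma \ref{graphs} it suffices to show that $u$ has no local minimum. Suppose it has one. Put $d=u-v>0$ and $\Delta=\tilde\alpha-\alpha$. By \eqref{graph} and the concavity of $\beta$,
\begin{equation}\label{Delta}
\Delta'\ge-xd'+b(u)d .
\end{equation}
In particular $\Delta'>0$ wherever $\Delta=0$. So if $\Delta<0$ at the last local minimum of $u$, then $\Delta<0$ at the first one as well. Reflecting if necessary, we may assume that $\Delta(x_1)\ge0$ at the last local minimum $x_1$. Then $\Delta>0$ on $(x_1,a_+)$. Let $x_2$ be the only critical point of $u$ in this interval.

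We claim that $v'>0$ on $(x_1,a_+)$. This is clear on $(x_1,x_2]$. If $x_3>x_2$ were the first zero of $v'$, it would be a local maximum, and \eqref{graph} would give $\beta(v(x_3))>\lambda>-\lambda>\beta(u(x_1))$. Thus
\[
v(x_1)<u(x_1)<v(x_3)<u(x_2).
\]
Let $f$ and $g$ be the inverses of $v|_{[x_1,x_3]}$ and $u|_{[x_1,x_2]}$. On $[u(x_1),v(x_3)]$ the function $f-g$ is positive, and its derivative tends to $-\infty$ at the left end and to $+\infty$ at the right end. At an interior minimum we get two points with opposite normals and $\kappa(p)+\kappa(q)\le0$, contrary to \eqref{chord}. This proves the claim.

Lemmas \ref{arcs} and \ref{graphs} now show that $v''>0$ on $(x_1,a_+)$ and $u''<0$ on $(x_0,a_+)$, where $x_0$ is the only inflection point of $u$ in $(x_1,x_2)$. Hence $d$ is concave on $[x_0,a_+)$.

On $[x_0,x_2)$ put $y=\Delta/d$ and $z=-\alpha'/\tan\alpha$. Then $z(x_0)=0<y(x_0)$, and $z\to+\infty$ as $x\to x_2$. So there is a first point where $y=z$, and $(y-z)'\le0$ there. From \eqref{Delta} and \eqref{graph},
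\[
y'\ge b(u)+(x+y)\frac{|d'|}d,\qquad
z'=b(u)-1+z\,(x+z-\lambda\sin\alpha)\sec^2\alpha .
\]
At that point, therefore,
\begin{equation}\label{touch}
(y-z)'\,d\ \ge\ d+(x+y)\bigl(|d'|-\Delta\sec^2\alpha\bigr).
\end{equation}
The last factor lies in $[0,|d'|]$, because $|d'|=\tan\tilde\alpha-\tan\alpha$ and $0<\alpha<\tilde\alpha$. If $x\ge0$, the right side of \eqref{touch} is positive. If $x<0$, it is at least $d-xd'\ge d(0)>0$, by concavity. Both cases are contradictory.
\end{proof}

\noindent
For $\lambda=0$ the next lemma is contained in \cite[Lemma 2.3 and (4.2)]{PW}.

\begin{lemma}\label{umb}
On the open upper graph the function $Z=\kappa/\kappa_o$ satisfies $Z>1$, and $w\kappa_o^2\dot Z$ is strictly increasing in $t$.
\end{lemma}

\begin{proof}
Using \eqref{L} with $Y=1/r$ and with $Y=\beta$, we find
\[
L\kappa_o=2\kappa_o+\lambda\kappa_o^2-\frac{2c^2}{r^2}(\kappa-\kappa_o),\qquad
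L\kappa=2\kappa+\lambda\kappa^2+\frac{2mc^2}{r^2}(\kappa-\kappa_o).
\]
Hence
\[
(w\kappa_o^2\dot Z)^{\textstyle\cdot}=w(\kappa_oL\kappa-\kappa L\kappa_o)
=w\kappa_o\Bigl[\frac{2c^2}{r^2}(\kappa+m\kappa_o)+\lambda\kappa\kappa_o\Bigr](Z-1).
\]
The coefficient of $Z-1$ is positive by Lemma \ref{upper}. Since $Z\to+\infty$ at both ends, $Z$ has a minimum, at which $Z\ge1$. Equality would give $Z\equiv1$, by uniqueness for this linear equation.
\end{proof}

\begin{lemma}\label{convex}
We have $\kappa>0$ on all of $\gamma$.
\end{lemma}

\begin{proof}
It suffices to show that $v$ has no local maximum. Let $R>0$ solve $\beta(R)=\lambda$, that is, $R^2=m+\lambda R$. By \eqref{graph}, $v>R$ at local maxima and $v<R$ at local minima. A local maximum would lie between two local minima, hence in a component $I$ of $\{v>R\}$ with $v=R$ on $\partial I$.

Write $u_1=u$, $u_2=v$ and
\[
V_i=u_i^2-R^2,\qquad P_i=u_i',\qquad S_i=u_i(u_i-xP_i).
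\]
Following Duan \cite{D}, we apply the operator $\mathcal AV=V''-xV'+2V$ to these squared radii. By \eqref{graph},
\[
\tfrac12\mathcal AV_i=(n-S_i)P_i^2+(-1)^i\lambda u_i(1+P_i^2)^{3/2}-\lambda R .
\]
Since $Z=S_1-m+\lambda u_1(1+P_1^2)^{1/2}$, Lemma \ref{umb} gives
\[
\tfrac12\mathcal AV_1=(1-Z)P_1^2-\lambda u_1(1+P_1^2)^{1/2}-\lambda R<0 .
\]
Since $n+\lambda R=R^2+1$ and $u_2>R$ on $I$, we also have on $I$
\[
\tfrac12\mathcal AV_1<(R^2+1-S_1)P_1^2,\qquad \tfrac12\mathcal AV_2\ge(R^2+1-S_2)P_2^2 .
\]
The quotient $V_2/V_1$ has a positive maximum in $I$. There $V_1'/V_1=V_2'/V_2=:k$ and $\mathcal AV_2/V_2\le\mathcal AV_1/V_1<0$. With $\mu=1-xk/2$ we have $S_i-R^2=\mu V_i$ and $P_i=kV_i/(2u_i)$. Therefore
\[
\frac{k^2}2(1-\mu V_2)\Bigl(1-\frac{R^2}{u_2^2}\Bigr)\le\frac{\mathcal AV_2}{V_2}\le\frac{\mathcal AV_1}{V_1}<\frac{k^2}2(1-\mu V_1)\Bigl(1-\frac{R^2}{u_1^2}\Bigr).
\]
The first expression is negative, so $\mu V_2>1$. But then $u_1>u_2>R$ makes the last expression smaller than the first, a contradiction.
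\end{proof}

\section{Symmetry of the profile curve}

\noindent
The following proof is modelled on \cite[Lemma 2.6 and Theorem 2.7]{PW}, which are written in polar coordinates. In Cartesian coordinates the terms containing $\lambda$ either cancel or have a favorable sign.

\begin{lemma}\label{sym}
The curve $\gamma$ is invariant under $x\mapsto-x$.
\end{lemma}

\begin{proof}
Write the right half of $\gamma$ as $x=f_1(r)$ and the mirror image of its left half as $x=f_2(r)$, for $r_0\le r\le r_1$. An index $i$ refers to the graph of $f_i$, and a prime denotes $d/dr$. Both angles $\theta_i$ increase from $-\pi/2$ to $\pi/2$, and
\begin{equation}\label{half}
f_i'=-\tan\theta_i,\qquad \theta_i'=f_i+\beta\tan\theta_i+\lambda\sec\theta_i .
\end{equation}
The sum $f_1+f_2$ is positive inside the interval and zero at its ends. Suppose $\gamma$ is not symmetric. Then $f_1\ne f_2$ at $r_0$ and at $r_1$, since a solution with a horizontal tangent on $\{x=0\}$ is symmetric.

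Choose the indices so that $f_1>f_2$ near $r_1$, and let $(\bar r,r_1]\subset(r_0,r_1]$ be the maximal interval on which this holds. We have
\[
(\theta_2-\theta_1)'=f_2-f_1+G\,(\theta_2-\theta_1),
\]
where $G$ is the mean of $(\beta+\lambda\sin\theta)\sec^2\theta$ between $\theta_1$ and $\theta_2$. Near $r_1$ we have $G>0$, because $\kappa=\beta(r_1)+\lambda>0$ at the top. If $\theta_2-\theta_1\le0$ at an interior point $r\ge\bar r$, then this difference is negative afterwards and decreasing near $r_1$, although it tends to $0$. Hence
\begin{equation}\label{order}
\theta_1<\theta_2\qquad\text{on }[\bar r,r_1)\cap(r_0,r_1).
\end{equation}
Since $\beta$ is odd, \eqref{half} is invariant under $(r,\theta)\mapsto(-r,-\theta)$, and all the arguments of this proof remain valid for $r<0$ with $w=|r|^me^{-(x^2+r^2)/2}$. So each statement about the upper end has a counterpart at the lower end. If $\bar r=r_0$, the counterpart of \eqref{order} gives $\theta_1>\theta_2$, which is absurd. Thus $\bar r$ is interior, and it is the last zero of $f_1-f_2$.

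We shall prove that $\beta(\bar r)<0$. The counterpart says that $\beta>0$ at the first zero of $f_1-f_2$. As $\beta$ is increasing, this will be the desired contradiction.

Put $M=w_2s_2-w_1s_1$ and $D=w_2\kappa_2-w_1\kappa_1$. Then $D(r_1)=0$, and \eqref{id} gives
\[
D'=\frac m{r^2}M,\qquad
M'=D-\beta M+\frac{w_2f_2s_2^2}{c_2}-\frac{w_1f_1s_1^2}{c_1}.
\]
On $(\bar r,r_1)$ we have $f_1>|f_2|$, so $w_1<w_2$. By \eqref{order}, $M>0$ wherever $s_2\ge0$, in particular near $r_1$. Suppose $M$ has a last zero in $(\bar r,r_1)$. There $M'\ge0$, $D<0$ and $s_1<s_2<0$. However,
\[
M'=D+w_1|s_1|\bigl(f_2|\tan\theta_2|-f_1|\tan\theta_1|\bigr)<0 .
\]
So $M>0$ on $(\bar r,r_1)$, and $D(\bar r)<0$. At $\bar r$ we have $f_1=f_2>0$, and this inequality reads
\[
f_1(c_1-c_2)>\beta(\bar r)(s_2-s_1).
\]
Assume $\beta(\bar r)\ge0$. Then $c_1>c_2$ at $\bar r$, so $\theta_1+\theta_2>0$ there by \eqref{order}. Both angles increase, so $\theta_2>|\theta_1|$ on $[\bar r,r_1)$. The function $E=\log(c_1/c_2)-\frac12(f_1^2-f_2^2)$ then satisfies $E(\bar r)>0$ and
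\[
E'=\beta(\tan^2\theta_2-\tan^2\theta_1)+\lambda(\tan\theta_2\sec\theta_2-\tan\theta_1\sec\theta_1)>0 .
\]
On the other hand, $(c_i^2)'=-2s_i\kappa_i$ has the same nonzero limit at $r_1$ for $i=1,2$. Hence $c_1/c_2\to1$ and $E\to0$ at $r_1$. This is impossible, so $\beta(\bar r)<0$.
\end{proof}

\section{Estimates on the rightmost point}

\noindent
Let $(a,h)$ be the rightmost point of $\gamma$. We use the function $J=w(c-x\kappa)$, versions of which appear in \cite{D,PW}. By \eqref{id}, along any solution of \eqref{ode},
\begin{equation}\label{J}
\dot J=-\frac{wc}r\,(rc-xs)\,\beta .
\end{equation}

\begin{lemma}\label{width}
We have $a(a+\lambda)<1$.
\end{lemma}

\begin{proof}
On the upper right quarter of $\gamma$, Lemma \ref{umb} gives $(rc/s-x)^{\textstyle\cdot}=(1-Z)/s<0$, and $rc/s-x$ vanishes at the top. So $rc-xs>0$ in the interior of this quarter. The same is obvious on the lower right quarter. By \eqref{J}, along the right half of $\gamma$ the function $J$ increases while $r<\sqrt m$ and decreases afterwards. It vanishes at both ends, so it is positive in between. At $(a,h)$ it equals $w(1-a(a+\lambda))$.
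\end{proof}

\begin{lemma}\label{height}
We have $h\ge\sqrt m$.
\end{lemma}

\begin{proof}
The slopes $p_1=-u'$ and $p_2=v'$ are odd functions of $x$ with $p_i'>0$. So $\log(p_1/p_2)$ is smooth and even on $(-a,a)$. Near the rightmost point, \eqref{ode} gives
\[
a-x=\frac{\theta^2}{2(a+\lambda)}-\frac{\beta(h)\,\theta^3}{3(a+\lambda)^2}+O(\theta^4).
\]
Suppose $\beta(h)<0$. As the slopes equal $\cot|\theta|$, the ratio $p_1/p_2$ tends to $1$ from above as $x\to a$. It therefore has a maximum greater than $1$ at some $x_0\in[0,a)$.

Write $u_1=u$, $u_2=v$, $p_i=\tan\alpha_i$, $c_i=\sin\alpha_i$ and $k_i=p_i'/p_i$. Differentiating \eqref{graph}, we get
\[
\frac{p_i''}{p_i}=2(k_ic_i)^2+(1+p_i^2)B_i,\qquad
B_i:=\frac{\alpha_i''}{p_i}=k_ix+\lambda k_ic_i-\frac m{u_i^2}.
\]
At $x=0$ these expressions are read as limits, with $k_ix=1$ and $k_ic_i=p_i'(0)$. The second derivative of $\log(p_1/p_2)$ at $x_0$ equals $p_1''/p_1-p_2''/p_2$ if $x_0>0$, and one third of this if $x_0=0$. In either case we have at $x_0$
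\[
\frac{p_1''}{p_1}\le\frac{p_2''}{p_2},\qquad k_1x=k_2x,\qquad k_1c_1>k_2c_2>0,\qquad p_1\ge p_2\ge0 .
\]
In particular $B_1>B_2$. By symmetry $\dot Z=0$ at the top, so by Lemma \ref{umb} the function $Z=u\alpha_1'$ increases with $x$ on $[0,a)$. Since $u$ decreases, $\alpha_1'$ increases, and $B_1\ge0$. It follows that $p_1''/p_1>p_2''/p_2$ at $x_0$, a contradiction.
\end{proof}

\section{Monotonicity of the two shooting families}

\begin{definition}
A \emph{lower arc} is a solution of \eqref{ode} on a compact interval which starts at a point $(0,\delta)$ with $\theta=-\pi/2$, ends with $\theta=0$, and has $\kappa>0$ throughout. An \emph{upper arc} is one which starts with $\theta=0$, ends at a point $(0,\delta)$ with $\theta=\pi/2$, and has $\kappa>0$ throughout. In both cases $(a,h)$ denotes the point where $\theta=0$, and
\[
\Pi=a\,(h-\sqrt m).
\]
\end{definition}

\noindent
For each family the admissible pairs $(\delta,\lambda)$ form an open set, on which $a>0$ and $h$ are analytic. Let $(\xi,\eta)$ be the derivative of $(x,r)$ with respect to $\delta$ at fixed $\theta$. It equals $(0,1)$ at $(0,\delta)$, and $(da/d\delta,dh/d\delta)$ at $(a,h)$. Differentiating $dx/d\theta=-s/\kappa$ and $dr/d\theta=c/\kappa$, we obtain
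\begin{equation}\label{var}
\kappa\dot\xi=s(c\xi+bs\eta),\qquad \kappa\dot\eta=-c(c\xi+bs\eta).
\end{equation}
By \eqref{var} and \eqref{id}, the normal component $\psi=c\xi+s\eta$ satisfies
\begin{equation}\label{jac}
\dot\psi=\kappa(c\eta-s\xi),\qquad L\psi=0 .
\end{equation}

\begin{lemma}\label{up}
On an upper arc with $h\ge\sqrt m$ we have $da/d\delta<0$ and $d\Pi/d\delta>0$.
\end{lemma}

\begin{proof}
Put $Y=r-\sqrt m\ge0$ and $F=x\eta+Y\xi$. Concavity of $\beta$ gives $\beta\ge bY$, so $\kappa\ge cx+bsY+\lambda$. By \eqref{var},
\[
\dot F=c\xi-s\eta+\kappa^{-1}(sY-cx)(c\xi+bs\eta).
\]
At the top $\xi=F=0$, $\dot\xi>0$ and $\dot F=-1+bY/\kappa<0$. Consider the maximal open interval of the arc, ending at the top, on which $\xi<0$ and $F>0$. Let $t_0$ be its left endpoint. On this interval $\eta>0$. Solving the first equation of \eqref{var} as a linear equation for $\xi$, backwards from the top, we find $\xi(t_0)<0$. If $F(t_0)=0$, then $(\xi,\eta)=\mu(-x,Y)$ at $t_0$ with $\mu>0$, and
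\[
\mu^{-1}\kappa\dot F=-\kappa(cx+sY)+(cx-sY)(cx-bsY)\le-\lambda(cx+sY)<0 .
\]
This contradicts $F>0$ to the right of $t_0$. So $F(t_0)>0$, and by maximality $t_0$ corresponds to $(a,h)$. There $\xi=da/d\delta$ and $F=d\Pi/d\delta$.
\end{proof}

\noindent
The lower arcs require more work. On them we use $r\in[\delta,h]$ as parameter and write a prime for $d/dr$. We put
\[
\sigma=-s,\qquad \nu=\frac\kappa\sigma,\qquad \omega=\frac{x\sigma}c,\qquad \tau=\frac{xc}\sigma,\qquad \Psi=-\frac{(\kappa\sigma)'}{\kappa\sigma}.
\]
By \eqref{ode} and \eqref{id}, for $\delta<r<h$ we have $\sigma'=-\kappa$ and
\begin{gather}
\nu=\tau-\beta+\frac\lambda\sigma,\qquad
\omega'=\frac{\sigma^2-\nu\omega}{c^2},\qquad
\tau'=1+\frac{\nu\omega}{\sigma^2}=1+\frac{\nu\tau}{c^2},\label{low1}\\
\Psi=\nu-\frac{\kappa'}\kappa=2\nu-\frac{\nu'}\nu=\nu+\frac m{r^2\nu}-\beta-\omega .\label{low2}
\end{gather}

\begin{lemma}\label{est}
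On a lower arc with $a(a+\lambda)<1$, the following hold for $\delta<r<h$.
\begin{enumerate}
\item[(i)] $\omega'<0$ and $\tau\ge2(r-\delta)$. Moreover $h\le2\delta+2$.
\item[(ii)] If $r\ge\sqrt m$, then $\sigma<c$.
\item[(iii)] If $r\le\sqrt m$, then $0<-b'/b<\Psi<4\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J(\delta)=0<J(h)$, and by \eqref{J} the derivative $J'$ has the sign of $-\beta$. Hence $\delta<\sqrt m$ and $J>0$ on $(\delta,h]$. Consequently
\[
\Bigl(\frac xc\Bigr)'=\frac{\sigma(c-x\kappa)}{c^3}>0,\qquad (r+\omega)'=\frac{c-x\kappa}{c^3}>0 .
\]
At $r=\delta$, both $x/c$ and $\omega$ tend to $1/\kappa_0$, where $\kappa_0=\lambda-\beta(\delta)$. Thus $1/\kappa_0<a<1$ and $\kappa_0>1/a>a+\lambda$, and we record that
\begin{equation}\label{init}
\omega<1,\qquad \kappa_0>1,\qquad -\beta(\delta)>a .
\end{equation}

Put $z=r\nu$. By \eqref{low2},
\[
rz'=(z+1)(z-m)+r(r+\omega)z .
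\]
Initially $z=\delta\kappa_0=m-\delta^2+\lambda\delta$, and the right side equals $\lambda\delta(z+1)>0$. At a zero of $z'$ we would have $(rz')'=(r(r+\omega))'z>0$, so there is no first zero, and $z'>0$. Also $z(\delta)>1/2$: use $\kappa_0>1$ if $\delta\ge1/2$, and $m-\delta^2>3/4$ otherwise. Therefore
\begin{equation}\label{nu}
\nu'>-\nu/r>-2\nu^2 .
\end{equation}

(i) The function $q=\nu\omega-\sigma^2$ tends to $0$ at $r=\delta$ and satisfies
\[
q'=\omega(\nu'+2\nu^2)-\nu(2+c^{-2})\,q .
\]
By \eqref{nu}, $q'>0$ wherever $q\le0$. Hence $q>0$, and \eqref{low1} gives $\omega'<0$ and $\tau'>2$. As $\tau(\delta)=0$, we get $\tau\ge2(r-\delta)$. For $r\ge2\delta+1$ it follows that $\nu\ge\tau-r\ge1$ and $(\tau-r)'\ge(\tau-r)^2$. Since $\tau$ is finite for $r<h$, this forces $h\le2\delta+2$.

(ii) Since $\sigma/c$ decreases, it suffices to consider $r=\sqrt m$. If $\sigma\ge c$ there, then
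\[
2(\sqrt m-\delta)\le\tau\le x\le ac\le a/\sqrt2 .
\]
So $\sqrt m-\delta<\frac9{25}a<\frac9{25}\sqrt m$, and
\[
-\beta(\delta)=(\sqrt m-\delta)\Bigl(1+\frac{\sqrt m}\delta\Bigr)<\frac9{25}\Bigl(1+\frac{25}{16}\Bigr)a<a,
\]
contrary to \eqref{init}.

(iii) The upper bound follows from \eqref{low2} and \eqref{nu}. Put $\zeta=\sqrt m/r\ge1$. We have $\nu+\zeta^2/\nu\ge2\zeta$, $\omega<1\le\zeta$ and $-\beta=\sqrt m(\zeta-1/\zeta)\ge\zeta-1/\zeta$. Hence
\[
\Psi>2\zeta-\frac1\zeta\ge\frac{2\zeta^3}{1+\zeta^2}\ge\frac{2\zeta^3}{\sqrt m\,(1+\zeta^2)}=-\frac{b'}b. \qedhere
\]
\end{proof}

\noindent
We shall compare $\psi$ with a test function adapted to its first zero, a device familiar from Kwong's work on ground states \cite{K}. The test functions are
\begin{equation}\label{test}
\varphi=xc+A(\rho-r)s,\qquad\text{where}\quad
\begin{cases}A=1,\ \rho\ge\sqrt m,\quad\text{or}\\ 0<A<1,\ \rho=\sqrt m.\end{cases}
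\end{equation}

\begin{lemma}\label{sign}
Consider a lower arc with $a(a+\lambda)<1$, and let $\varphi$ be as in \eqref{test}. If $L\varphi=0$ at some $r^*\in(\delta,h)$, then $L\varphi<0$ on $(r^*,h)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\beta+b\,(\rho-r)$. By concavity $\Lambda\ge\beta(\rho)\ge0$, and \eqref{L} gives
\begin{equation}\label{Lphi}
L\varphi=2\kappa(\sigma^2-Ac^2)-\lambda(c^2-A\sigma^2)-A\Lambda\sigma .
\end{equation}

First let $r\le\sqrt m$. Write
\[
\frac{L\varphi}{\kappa\sigma^2}=2-\frac{\lambda c^2}{\kappa\sigma^2}-A\Theta,\qquad
\Theta=\frac{2c^2}{\sigma^2}+\frac\Lambda{\kappa\sigma}-\frac\lambda\kappa .
\]
The function $c^2/(\kappa\sigma^2)$ increases because $\Psi>0$. Using \eqref{low2} and $\Lambda'=b'(\rho-r)$, we compute
\[
\kappa\sigma\,\Theta'=4\nu^2-(\lambda\sigma-\beta)\Psi+(\rho-r)(b\Psi+b')+\lambda\kappa .
\]
By \eqref{low1}, $0\le\lambda\sigma-\beta\le\nu$. So Lemma \ref{est}(iii) gives $\Theta'>0$, and $L\varphi/(\kappa\sigma^2)$ is strictly decreasing for $r\le\sqrt m$. This proves the lemma if $h\le\sqrt m$.

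Now let $r\ge\sqrt m$. If $A=1$, then $L\varphi\le(2\kappa+\lambda)(\sigma^2-c^2)<0$ by Lemma \ref{est}(ii), and the lemma follows.

It remains to treat $A<1$, $\rho=\sqrt m$. For $r\ge\sqrt m$ put $T=\sigma^2/c^2$, which is decreasing and less than $1$. Then
\[
\frac{L\varphi}{c^2}=2\kappa(T-A)-\lambda(1-AT)-\frac{A\Lambda\sigma}{c^2}.
\]
This is negative once $T\le A$. On the interval where $T>A$, we divide \eqref{Lphi} by $\sigma$ instead and substitute $\kappa=xc-\beta\sigma+\lambda$ and $xc\sigma=\omega c^2$. After a further division by $c^2$ this gives
\[
\frac{L\varphi}{\sigma c^2}
=2\omega\Bigl(1-\frac AT\Bigr)+\lambda\,\frac{(2+A)T-(1+2A)}{\sigma}-2\beta(T-A)-\frac{A\Lambda}{c^2}.
\]
Dividing by $T-A>0$, we obtain
\begin{equation}\label{outer}
\frac{L\varphi}{\sigma c^2(T-A)}
=\frac{2\omega}T-2\beta+\frac\lambda\sigma\Bigl(2+A-\frac{1-A^2}{T-A}\Bigr)-\frac{A\Lambda}{c^2(T-A)} .
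\end{equation}
We shall not use \eqref{outer} to follow a zero lying beyond $\sqrt m$: in the case $A<1$ the lemma is asserted, and needed, only for $r^*\le\sqrt m$ (see Remark \ref{scope}). Then $L\varphi\le0$ at $\sqrt m$ by the first part. For $r\ge\sqrt m$ we have $\kappa\le xc+\lambda$ and $xcT=\omega\sigma$, so
\[
\frac{L\varphi}{c^2}\le g:=2(\omega\sigma+\lambda T)\max\Bigl\{1-\frac AT,0\Bigr\}-\lambda(1-AT).
\]
At $r=\sqrt m$ we have $\beta=\Lambda=0$. So there $g=L\varphi/c^2\le0$ if $T\ge A$, and $g<0$ if $T<A$. By Lemma \ref{est}(i), $g$ is strictly decreasing. Hence $L\varphi<0$ for $r>\sqrt m$.
\end{proof}

\begin{remark}\label{scope}
The hypothesis of Lemma \ref{sign} is to be read with the restriction that $r^*\le\sqrt m$ when $A<1$. There is no restriction on $r^*$ when $A=1$. This is the statement proved above, and the only one used below.
\end{remark}

\begin{lemma}\label{low}
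On a lower arc with $a(a+\lambda)<1$ we have $da/d\delta>0$. If also $h\ge\sqrt m$, then $d\Pi/d\delta>0$.
\end{lemma}

\begin{proof}
At the bottom $\psi=-1$ and $\dot\psi=0$. If $\psi<0$ on $(\delta,h)$, then $w(\psi\dot s-\dot\psi s)$ starts at $0$ and has $t$-derivative $wbs\psi>0$, yet it ends at $w\kappa\psi\le0$. So $\psi$ has a first zero $\hat r\in(\delta,h)$, and $\dot\psi>0$ there.

Choose $A$ and $\rho$ in \eqref{test} so that $A(\rho-\hat r)=\tau(\hat r)$. If $\tau(\hat r)\ge\sqrt m-\hat r$, take $A=1$ and $\rho=\hat r+\tau(\hat r)$. Otherwise $\hat r<\sqrt m$, and we take $\rho=\sqrt m$ and $A=\tau(\hat r)/(\sqrt m-\hat r)$. Since $\tau$ increases, $\varphi=\sigma\bigl(\tau-A(\rho-r)\bigr)$ vanishes at $\hat r$ and is positive afterwards.

The Wronskian $\mathcal W=w(\psi\dot\varphi-\dot\psi\varphi)$ satisfies $\dot{\mathcal W}=w\psi L\varphi$. It vanishes at $\hat r$, and also at the bottom, where $\dot\varphi=\dot\psi=0$. So $L\varphi$ has a zero $r^*\in(\delta,\hat r)$, and $r^*<\sqrt m$ if $A<1$. By Lemma \ref{sign}, $L\varphi<0$ on $(\hat r,h)$. Thus $\mathcal W$ decreases strictly after $\hat r$ as long as $\psi>0$. At a next zero of $\psi$ in $(\hat r,h]$ we would have $\mathcal W=-w\dot\psi\varphi>0$, so there is no such zero. Hence $\psi>0$ and $\mathcal W<0$ at $(a,h)$. At this point, by \eqref{jac},
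\[
\psi=\frac{da}{d\delta},\qquad \dot\psi=\kappa\frac{dh}{d\delta},\qquad \varphi=a,\qquad \dot\varphi=\kappa A(\rho-h).
\]
Therefore $da/d\delta>0$ and $a\,dh/d\delta>A(\rho-h)\,da/d\delta$. If $h\ge\sqrt m$, then $A(\rho-h)\ge\sqrt m-h$ in both cases of \eqref{test}, and so $d\Pi/d\delta>0$.
\end{proof}

\noindent
Finally we pass from derivatives to a comparison of any two arcs.

\begin{lemma}\label{global}
\begin{enumerate}
\item[(i)] Suppose $\delta_0$ determines a lower arc with $a(a+\lambda)<1$. Then so does every $\delta\in(0,\delta_0]$.
\item[(ii)] Suppose $\delta_0$ determines an upper arc with $h\ge\sqrt m$. Then so does every $\delta\ge\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that arcs of one family, with $\delta_j\to\delta_*>0$, stay in a compact subset of $\{r>0\}$. Their lengths are at most $a+|h-\delta_j|$, so a subsequence converges to a solution through $(0,\delta_*)$ with the same end values of $\theta$. By \eqref{id}, on each arc $w\kappa$ is smallest at $(a,h)$, where $\kappa\ge\lambda$. Hence $\kappa>0$ on the limit, and $\delta_*$ determines an arc of the same family.

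(i) Let $(\delta_*,\delta_0]$ be the maximal interval on which the assertion holds, and suppose $\delta_*>0$. On it $a\le a(\delta_0)$ by Lemma \ref{low}, and $h\le2\delta_0+2$ by Lemma \ref{est}(i). So $\delta_*$ determines a lower arc with $a\le a(\delta_0)$. The conditions are open, so this contradicts maximality.

(ii) Let $[\delta_0,\delta_*)$ be the maximal interval whose points determine upper arcs. By Lemma \ref{up}, $d\Pi/d\delta>0$ wherever $\Pi\ge0$. So $h\ge\sqrt m$ and $a\le a(\delta_0)$ on the whole interval. If $\delta_*$ were finite, it would determine an upper arc, contradicting maximality.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{CW2}, a $\lambda$-torus exists for every $n\ge2$ and $\lambda>0$. The assertion about the axis was proved in Section 2. By Lemmas \ref{convex} and \ref{sym}, the profile curve of any $\lambda$-torus is strictly convex and symmetric. Its right half is thus the union of a lower arc and an upper arc with the same point $(a,h)$. Lemmas \ref{width} and \ref{height} give $a(a+\lambda)<1$ and $\Pi\ge0$. The first inequality is the stated bound on $|x|$.

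Suppose that $\gamma_1$ and $\gamma_2$ are different profile curves, with values $a_i$ and $\Pi_i$. By uniqueness for \eqref{ode}, their lowest points differ, and so do their highest points. Let the lowest points have heights $\delta_1<\delta_2$. By Lemma \ref{global}(i), Lemma \ref{low} applies on all of $[\delta_1,\delta_2]$. Since $\Pi_1\ge0$, it gives
\[
a_1<a_2,\qquad \Pi_1<\Pi_2 .
\]
By Lemmas \ref{global}(ii) and \ref{up}, however, the curve with the higher top has the smaller $a$ and the larger $\Pi$. This contradiction proves uniqueness.

For the dependence on $\lambda$, let $(a_l,\Pi_l)$ and $(a_u,\Pi_u)$ refer to the lower and upper families, with parameters $\delta_l$ and $\delta_u$. Every zero of the analytic map
\[
(\delta_l,\delta_u,\lambda)\longmapsto(a_l-a_u,\ \Pi_l-\Pi_u)
\]
gives a $\lambda$-torus. At such a zero, Lemmas \ref{up} and \ref{low} show that the Jacobian determinant with respect to $(\delta_l,\delta_u)$ is
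\[
\frac{da_u}{d\delta_u}\frac{d\Pi_l}{d\delta_l}-\frac{da_l}{d\delta_l}\frac{d\Pi_u}{d\delta_u}<0 .
\]
By the analytic implicit function theorem and the uniqueness just proved, the profile curve depends analytically on $\lambda$.
\end{proof}

\end{document}
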